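# A short proof of the isentrope formula for Lyapunov exponents of skew tent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich and Keszthelyi proved that the isentropes of the skew tent family are continuously differentiable and that their slope determines the Lyapunov exponent. We give a short elementary proof. A telescoping sum along the orbit of the turning point gives an exact identity for the chords of an isentrope. In the limit, the two sums in this identity become integrals of the invariant density. All parameters are treated at once, without approximation by Markov maps. A few more lines show that isentropes are real analytic.

## 1. Introduction

Let $U=\{(\alpha,\beta): \tfrac12<\beta\le 1,\ 1-\beta<\alpha<\beta\}$. For $(\alpha,\beta)\in U$, the *skew tent map* $T=T_{\alpha,\beta}:[0,1]\to[0,1]$ is
$$
Tx=\beta\min\Big\{\frac{x}{\alpha},\ \frac{1-x}{1-\alpha}\Big\}.
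$$
Its *kneading sequence* $K(\alpha,\beta)$ has $n$-th symbol $L$, $C$ or $R$ according as $T^n\alpha$ is less than, equal to or greater than $\alpha$, for $n\ge1$. The sequence is stopped at the first $C$, if there is one.

An *isentrope* is a continuous function $\Psi$ on an open interval whose graph lies in $U$ and for which $K(\alpha,\Psi(\alpha))$ is constant. By Misiurewicz and Visinescu [MV, Theorem C], each level set $\{K=\underline M\}$ is the graph of such a function $\Psi_{\underline M}$. This is how the curves in [BK] are defined, and it is the only role of [MV] here.

An *acim* is an absolutely continuous invariant probability measure. We prove the main result of Buczolich and Keszthelyi [BK, Theorem 2], together with their differentiability result [BK, Theorem 1].

**Theorem.** *Every isentrope $\Psi$ is continuously differentiable. Let $\beta=\Psi(\alpha)$ and $T=T_{\alpha,\beta}$. Then $T$ has a unique acim $\mu$, and $\gamma=\mu([0,\alpha])$ satisfies*
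$$
\gamma=\frac{\dfrac{\Psi'(\alpha)}{\beta}+\dfrac1{1-\alpha}}{\dfrac1\alpha+\dfrac1{1-\alpha}}
=\alpha+\frac{\alpha(1-\alpha)}{\beta}\,\Psi'(\alpha). \tag{1}
$$
*For Lebesgue almost every $x$, the Lyapunov exponent $\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|$ exists and equals*
$$
\Lambda=\gamma\log\frac\beta\alpha+(1-\gamma)\log\frac{\beta}{1-\alpha}. \tag{2}
$$

### Previous work

The only earlier proof I know is that of [BK, §§3–6]. It has four stages.

1. Monotonicity of entropy gives Lipschitz bounds for isentropes. Uniform variation estimates and Keller's stability theorem give convergence of invariant densities.
2. Formula (1) is proved for Markov maps, at points where $\Psi'$ exists, by a contradiction argument on the lengths of the laps of high iterates.
3. Two approximation arguments give differentiability, first for Markov isentropes and then for all. The second uses the density of Markov parameters.
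4. A further approximation extends (1) to non-Markov maps.

Several related results deserve credit.

- Existence and uniqueness of the acim are due to Lasota and Yorke [LaY] and Li and Yorke [LiY].
- A series for the invariant density was found by Ito, Tanaka and Nakada [ITN]. Lemma 2 below is a version of their formula. Alsedà, Misiurewicz and Pérez [AMP] used that formula to prove that the density depends continuously on the map, which simplifies stage 1.
- Baladi and Smania [BS] describe tangent vectors to topological classes of piecewise expanding unimodal maps, with fixed turning point, by a series along the critical orbit. Lemma 3 is an exact finite-difference analogue of their condition.
- The inequality $Z>0$ in Lemma 2 is a form of transversality. For skew tent maps, such statements appear in [MV], [S, §7] and [BrK, §2].

### What is new

The new point is that (1) follows directly from the chord identity of Lemma 3 and the series for the density. This replaces all four stages above. The proof uses no Markov partitions, conjugacies, renormalization, entropy, variation estimates or stability theorems. Only the invariant measure of a single map is ever considered.

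The facts needed about that measure, including existence, uniqueness and the series for its density, are proved here. Apart from basic measure theory, the proof of the Theorem quotes only Birkhoff's ergodic theorem.

Section 6, which is not needed for the Theorem, improves "continuously differentiable" to "real analytic".

## 2. Notation

Fix $(\alpha,\beta)\in U$. Put
$$
\varepsilon(x)=\begin{cases}0,&x\le\alpha,\\ 1,&x>\alpha,\end{cases}
\qquad
r(x)=\frac{\alpha-\varepsilon(x)}{\beta}.
$$
Thus $r=1/T'$ away from $\alpha$, and $|r|\le q:=\max\{\alpha,1-\alpha\}/\beta<1$. Inverting the two branches of $T$ gives
$$
x=\varepsilon(x)+r(x)\,Tx. \tag{3}
$$
More generally, for every bounded Borel function $\varphi$ and every $x\in[0,1]$,
$$
\int_0^x\varphi\circ T=\frac{\varepsilon(x)}{\beta}\int_0^\beta\varphi+r(x)\int_0^{Tx}\varphi. \tag{4}
$$
Indeed, by linear substitution, the left side equals $\frac\alpha\beta\int_0^{Tx}\varphi$ if $x\le\alpha$, and $\frac\alpha\beta\int_0^\beta\varphi+\frac{1-\alpha}\beta\int_{Tx}^\beta\varphi$ if $x>\alpha$.

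For $n\ge0$ define
$$
c_n=T^n\beta,\qquad \varepsilon_n=\varepsilon(c_n),\qquad
w_n=\prod_{k=0}^{n-1}r(c_k)=\prod_{k=0}^{n-1}\frac{\alpha-\varepsilon_k}{\beta}.
$$
Then $0\le c_n\le c_0=\beta$, $w_0=1$ and $|w_n|\le q^n$. So all the series below converge absolutely. Sums run over $n\ge 0$ unless stated otherwise. Put
$$
Z=\sum w_nc_n,\qquad N=\sum w_nc_{n+1}.
$$
We shall express both $\gamma$ and $\Psi'(\alpha)$ through the ratio $N/Z$.

## 3. The invariant measure

**Lemma 1.** *If $\mu$ is an acim of $T$ and $B$ is a Borel set, then Lebesgue almost every orbit visits $B$ with asymptotic frequency $\mu(B)$. In particular, $T$ has at most one acim.*

*Proof.* Let $A$ be a Borel set with $T^{-1}A=A$. Put $\varphi=\mathbf 1_A-\kappa$, with the constant $\kappa$ chosen so that $\int_0^\beta\varphi=0$. Let $\Phi(x)=\int_0^x\varphi$. Since $\varphi\circ T=\varphi$, identity (4) reads
$$
\Phi(x)=r(x)\,\Phi(Tx).
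$$
Hence $\max|\Phi|\le q\max|\Phi|$, so $\Phi=0$ and $\varphi=0$ almost everywhere. Thus $A$ has Lebesgue measure $0$ or $1$.

It follows that $\mu$ is ergodic. The set of points whose orbit visits $B$ with frequency $\mu(B)$ is invariant, and by Birkhoff's theorem it has $\mu$-measure $1$. Its Lebesgue measure is therefore not $0$, so it is $1$. ∎

**Lemma 2.** *Let $h=\sum w_n\mathbf 1_{[0,c_n]}$, so that $\int_0^1h=Z$. Then $Z>0$, and $h/Z$ is the density of an acim $\mu$ of $T$.*

*Proof.* By (3), $\varepsilon_nw_n=w_nc_n-w_{n+1}c_{n+1}$. Summing gives
$$
\sum\varepsilon_nw_n=\beta. \tag{5}
$$
Take $x=c_n$ in (4), multiply by $w_n$ and sum. By (5),
$$
\int_0^1(\varphi\circ T)\,h=\int_0^\beta\varphi+\sum w_{n+1}\int_0^{c_{n+1}}\varphi=\int_0^1\varphi\,h .
$$
So the signed measure $\nu=h\,dx$ is invariant.

Its positive part $\nu^+$ is also invariant. Indeed, for every Borel set $B$,
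$$
\nu^+(B)=\sup_{E\subset B}\nu(E)=\sup_{E\subset B}\nu(T^{-1}E)\le\nu^+(T^{-1}B),
$$
and the same inequality for the complement of $B$ forces equality. Hence $\nu^-=\nu^+-\nu$ is invariant too.

As $x\uparrow\beta$, the value $h(x)$ tends to $\sum_{n:\,c_n=\beta}w_n$. This sum is $1$ if $\beta$ is not periodic, and $\sum_{k\ge0}w_p^k=1/(1-w_p)$ if $\beta$ has least period $p$. In either case it is positive. So $h>0$ on an interval, and $\nu^+\neq0$.

Normalizing $\nu^+$ gives an acim. If $\nu^-$ were nonzero, normalizing it would give a second acim, singular with respect to the first, contrary to Lemma 1. Hence $\nu=\nu^+$ and $Z>0$. ∎

## 4. The chord identity

**Lemma 3.** *Suppose that $(\tilde\alpha,\tilde\beta)\in U$ and $K(\tilde\alpha,\tilde\beta)=K(\alpha,\beta)$. Let $\tilde c_n=T_{\tilde\alpha,\tilde\beta}^{\,n}(\tilde\beta)$. Then*
$$
(\tilde\beta-\beta)\sum w_n\tilde c_n=(\tilde\alpha-\alpha)\sum w_n\tilde c_{n+1}, \tag{6}
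$$
*where the weights $w_n$ are those of $(\alpha,\beta)$.*

*Proof.* The two maps have the same sequence $(\varepsilon_n)$. This includes the case where the kneading sequence ends in $C$, since both itineraries then repeat that finite word periodically.

Put $x_n=c_n/\beta$ and $\tilde x_n=\tilde c_n/\tilde\beta$. Applying (3) to each map gives
$$
\beta x_n=\varepsilon_n+(\alpha-\varepsilon_n)x_{n+1},\qquad
\tilde\beta\tilde x_n=\varepsilon_n+(\tilde\alpha-\varepsilon_n)\tilde x_{n+1}.
$$
Subtract the first equation from the second and write $d_n=\tilde x_n-x_n$:
$$
(\tilde\beta-\beta)\tilde x_n-(\tilde\alpha-\alpha)\tilde x_{n+1}
=(\alpha-\varepsilon_n)d_{n+1}-\beta d_n .
$$
Multiply by $w_n$. The right side becomes $\beta(w_{n+1}d_{n+1}-w_nd_n)$. Its sum over $n$ is zero, because $d_0=0$ and $|w_nd_n|\le q^n$. Multiplying the resulting identity by $\tilde\beta$ gives (6). ∎

## 5. Proof of the Theorem

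**The slope.** Let $\beta=\Psi(\alpha)$ and $\tilde\beta=\Psi(\tilde\alpha)$, and let $\tilde\alpha\to\alpha$. The function $\Psi$ is continuous, and $T_{\alpha,\beta}(x)$ is jointly continuous in $(\alpha,\beta,x)$. Hence $\tilde c_n\to c_n$ for each $n$. The weights in (6) are fixed and absolutely summable, so the two sums there tend to $Z$ and $N$. Since $Z>0$, the derivative exists and
$$
\Psi'(\alpha)=\lim_{\tilde\alpha\to\alpha}\frac{\tilde\beta-\beta}{\tilde\alpha-\alpha}=\frac NZ. \tag{7}
$$
Along the isentrope the $\varepsilon_n$ are constant, so each $w_n$, like each $c_n$, is continuous in $\alpha$. The series $Z$ and $N$ converge locally uniformly because $q<1$ depends continuously on the parameters. Thus $\Psi'$ is continuous.

**The measure.** By Lemmas 1 and 2, $T$ has a unique acim $\mu$, and its density is $h/Z$. On each branch of $T$ one checks that
$$
\min\{x,\alpha\}=\alpha x+\frac{\alpha(1-\alpha)}{\beta}\,Tx .
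$$
Therefore
$$
\gamma=\frac1Z\int_0^\alpha h=\frac1Z\sum w_n\min\{c_n,\alpha\}
=\alpha+\frac{\alpha(1-\alpha)}{\beta}\cdot\frac NZ .
$$
By (7), this is the last expression in (1). It equals the middle one because $\frac1\alpha+\frac1{1-\alpha}=\frac1{\alpha(1-\alpha)}$.

**The exponent.** Only countably many points have an orbit that meets $\alpha$. By Lemma 1, almost every other orbit visits $[0,\alpha]$ with frequency $\gamma$. There $|T'|=\beta/\alpha$, and elsewhere $|T'|=\beta/(1-\alpha)$. The chain rule gives (2). ∎

## 6. Analyticity

Fix an isentrope, with its sequence $(\varepsilon_n)$, and define
$$
\Theta(s,t)=-t+\sum_{n\ge0}\varepsilon_n\prod_{k=0}^{n-1}\frac{s-\varepsilon_k}{t}.
$$
This is the auxiliary function $\Theta_{\underline M}$ of [BK], with the convention used in their computations that each $C$ is replaced by $L$. Their numerical method computes $\Psi'$ as $-\partial_1\Theta/\partial_2\Theta$, which requires $\partial_2\Theta\ne0$. In [BK, §5] the study of this condition is deferred to a separate manuscript. It follows at once from Lemma 2.

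**Corollary.** *At every point $(\alpha,\beta)$ of the isentrope,*
$$
\partial_2\Theta(\alpha,\beta)=-Z/\beta<0.
$$
*The function $\Psi$ is real analytic, and so are $\gamma$ and $\Lambda$ as functions of $\alpha$ along the isentrope.*

*Proof.* The series converges locally uniformly on the open set
$$
\{(s,t)\in\mathbb C^2:\ |s|<|t|,\ |1-s|<|t|\}\supset U,
$$
so $\Theta$ is holomorphic there. By (5), it vanishes on the graph of $\Psi$. Termwise differentiation and summation by parts give
$$
-\beta\,\partial_2\Theta(\alpha,\beta)
=\beta+\sum n\,\varepsilon_nw_n
=\beta+\sum n\,(w_nc_n-w_{n+1}c_{n+1})
=\beta+\sum_{n\ge1}w_nc_n=Z .
$$
By the analytic implicit function theorem, the real zeros of $\Theta$ near $(\alpha,\beta)$ form the graph of a real analytic function. Since $\Psi$ is continuous, it agrees with that function near $\alpha$. The claims about $\gamma$ and $\Lambda$ follow from (1) and (2). ∎

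## References

[AMP] Ll. Alsedà, M. Misiurewicz and R. A. Pérez, *Flexibility of entropies for piecewise expanding unimodal maps*, arXiv:2004.01813.

[BS] V. Baladi and D. Smania, *Smooth deformations of piecewise expanding unimodal maps*, Discrete Contin. Dyn. Syst. 23 (2009); arXiv:0710.1845.

[BrK] H. Bruin and G. Keszthelyi, *On co-σ-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized β-transformations*, arXiv:2106.04711.

[BK] Z. Buczolich and G. Keszthelyi, *Isentropes and Lyapunov exponents*, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1804.01837.

[ITN] S. Ito, S. Tanaka and H. Nakada, *On unimodal linear transformations and chaos I, II*, Tokyo J. Math. 2 (1979), 221–239 and 241–259.

[LaY] A. Lasota and J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. Amer. Math. Soc. 186 (1973), 481–488.

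[LiY] T.-Y. Li and J. A. Yorke, *Ergodic transformations from an interval into itself*, Trans. Amer. Math. Soc. 235 (1978), 183–192.

[MV] M. Misiurewicz and E. Visinescu, *Kneading sequences of skew tent maps*, Ann. Inst. H. Poincaré Probab. Statist. 27 (1991), 125–140.

[S] D. Schnellmann, *Typical points for one-parameter families of piecewise expanding maps of the interval*, arXiv:0911.5411.
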